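\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ib}{\mathbf{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uq}{\mathcal{U}_q(\mathfrak{gl}(1|1))}
\newcommand{\Gt}{\widetilde{\Gamma}}
\newcommand{\wS}{\mathsf{S}}
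\newcommand{\wW}{\mathsf{W}}
\newcommand{\wE}{\mathsf{E}}
\newcommand{\wN}{\mathsf{N}}
\newcommand{\wD}{\mathsf{D}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SSp}{SS}
\DeclareMathOperator{\RT}{RT}

\title[A short proof of the decategorification theorem]{A short proof of the decategorification theorem for Ozsv\'ath and Szab\'o's bordered theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manion proved that Ozsv\'ath--Szab\'o's tangle bimodules decategorify to the Reshetikhin--Turaev maps for the vector representation of $\Uq$ and, with multi-Alexander gradings, to Viro's functor $\A^1$. We give a short and complete proof. All orientations, both truncations of the algebras and both gradings are covered by one identity in an exterior algebra, which for a crossing reduces to three linear equations. We also give a short proof of Manion's theorem that the module for a maximum is not compact.
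\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Ozsv\'ath--Szab\'o's theory}

In \cite{OSz}, Ozsv\'ath and Szab\'o attach a dg algebra $\B(n,\Sc)$ over $\F=\F_2$ to a row $Y$ of $n$ oriented points, where $\Sc$ is the set of points oriented upward. To a tangle diagram $\Gamma$ they attach a DA bimodule $X_\Gamma$ generated by partial Kauffman states. Throughout, tangles are oriented and have no closed components, and we exclude the marked terminal minimum of a knot diagram.

\subsection{Decategorification}

Manion \cite{Man} studies two idempotent truncations $\Cc_r(n,\Sc)$ and $\Cc_l(n,\Sc)$ of $\B(n,\Sc)$; we write $\Cc$ for either one. He decategorifies $\Cc$ using two triangulated categories, $\D^b(\Cc)$ and $\SSp(\Cc)$, made of bounded Type D structures and of semisimple modules. A crossing acts on $K_0$ of the first, and every tangle diagram acts on $K_0$ of the second.

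He compares these actions with two quantum invariants. One is the Reshetikhin--Turaev functor $\RT$ of $\Uq$. It sends $Y$ to the tensor product $V^{\otimes\Sc}$, with the vector representation $V$ at each upward point and $V^*$ at each downward point. The other is Viro's multivariable functor $\A^1$ \cite{Viro}. Both read a diagram from bottom to top, whereas $X_\Gamma$ reads it from top to bottom. So let $\Gt$ be the result of turning $\Gamma$ over about a horizontal axis in the plane of the diagram and then reversing all orientations.

\subsection{Main results; relationship with other work; outline}

The first three theorems below are \cite[Theorems 1.4.1--1.4.4]{Man}, and the fourth is \cite[Theorem 1.2.1]{Man}. Our contribution is to the proofs.

\begin{theorem}[cf. Theorem \ref{K0Thm}]\label{IntroK0}
The groups $K_0(\D^b(\Cc))$ and $K_0(\SSp(\Cc))$ are free of rank $2^n$ over the group ring of the Alexander grading group, for both the single grading and the multi-grading.
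\end{theorem}

\begin{theorem}[cf. Theorem \ref{SingleThm}]\label{IntroSingle}
With the single grading, use the modified bases to identify these groups with $V^{\otimes\Sc}$ after extending scalars to $\C(q)$. Then $X_\Gamma$ decategorifies to $\RT(\Gt)$.
\end{theorem}

\begin{theorem}[cf. Theorem \ref{MultiThm}]\label{IntroMulti}
With the multi-grading, use the modified bases to identify these groups with $\A^1(Y)$. Then $X_\Gamma$ decategorifies to $\nu(\Gamma)\A^1(\Gt)$, where $\nu(\Gamma)$ is an explicit monomial, equal to $1$ for braids.
\end{theorem}

\begin{theorem}[cf. Theorem \ref{CompactThm}]\label{IntroCompact}
The Type D structure $\Omega^1_r$ for a single maximum is not compact in the derived category of $\Cc_r(2,\{1\})$.
\end{theorem}

The proof of Theorems \ref{IntroSingle} and \ref{IntroMulti} in \cite{Man} rewrites the quantum maps in the modified bases entry by entry. For crossings this produces eight $8\times8$ matrices, each to be checked for all orientations of the two neighboring strands. Critical points, and pieces at the edge of the diagram, are further cases. Three observations make these computations unnecessary.
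\begin{enumerate}
\item After a rescaling, the color and orientation of a strand enter the quantum maps only through one parameter $z$ and an overall scalar. This removes the orientation cases.
\item Up to that scalar, the crossing map is a homomorphism of exterior algebras. It is therefore enough to evaluate it on three vectors. The Kauffman states are the terms that survive when the results are multiplied together.
\item We use one vector for each of the $n+1$ regions, although these vectors are linearly dependent, and prove an identity for all their products. The two bases, with all their edge cases, are instances of it.
\end{enumerate}
The singly graded theorem is then a specialization of the multi-graded one.

\subsubsection{Relationship with other work}

Kauffman and Saleur \cite{KS} found that the braid group acts on $V^{\otimes n}$, up to normalization, by exterior powers of the Burau representation; see also \cite{RSW}. This is the idea behind (2). Manion mentions it in \cite[Section 2.4]{Man} and uses wedge notation, but he does not use it to compute his matrices. The modified bases are his. Similar vectors occur in Ellis--Petkova--V\'ertesi \cite{EPV}, and Lauda--Manion \cite{LM} relate the algebras to canonical bases. Our proof of Theorem \ref{IntroK0} is the usual Euler characteristic argument, as in \cite{Pet} and \cite{Man}. For Theorem \ref{IntroCompact} we keep Manion's strategy of violating a degree bound that holds for perfect modules, but we apply it to a different functor.

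Boninger \cite{Bon} uses the Kauffman--Saleur description to recover the $\Uq$ braid representation geometrically from a bordered sutured invariant. His result concerns a different Floer theory and is limited to braids. Manion and Rutter \cite{MR} relate decategorified bordered sutured theory to the Frohman--Nicas TQFT, which is also built from exterior algebras. For closed diagrams, Chrisman, Harper, Kohli and Tahar \cite{CHKT} pass from a Burau determinant to Kauffman's state sum by changing to a basis of faces, in the same spirit as our use of regions. We know of no proof of Theorems \ref{IntroSingle} and \ref{IntroMulti} other than the original one.

From \cite{Man} we take only definitions and conventions. As in that paper, we use Ozsv\'ath--Szab\'o's construction of the bimodules and the isotopy invariance of the quantum functors.

\subsubsection{Outline}

Section \ref{QuantumSect} recalls the quantum maps and puts them in a form independent of orientations. Section \ref{OSzSect} lists the generators of the bimodules. Section \ref{DecatSect} reduces decategorification to counting generators, and proves Theorems \ref{IntroK0} and \ref{IntroCompact}. Section \ref{ComputeSect} proves Theorems \ref{IntroSingle} and \ref{IntroMulti}.

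\section{Representations of \texorpdfstring{$\Uq$}{Uq(gl(1|1))} and Viro's functor}\label{QuantumSect}

\subsection{Background}

Let $M_Y=H^0(Y;\frac14\Z)$ and $M_\Gamma=H^1(\Gamma,\partial\Gamma;\frac14\Z)$, written multiplicatively. These groups are free abelian, with one generator $t$ for each point or component, namely one quarter of its dual class. We call $t$ the \emph{color}; in Viro's notation the color is $(t,0)$. If $Y$ is the top or bottom of $\Gamma$, the map $M_Y\to M_\Gamma$ gives each point the color of its component. We extend scalars along such maps without comment. The components of $\Gt$ keep their colors.

The module $\A^1(Y)$ is the $n$-th tensor power of a free $\Z[M_Y]$--module with basis $v_0,v_1$. At a downward point of color $t$ we use the basis $v_0^*=v_0$, $v_1^*=-t^2v_1$ instead. Likewise $V$ has a standard basis $v_0,v_1$ over $\C(q)$, and $V^*$ has the dual basis.

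In either setting, call a position of a pure tensor \emph{occupied} if it holds $v_1$ (upward) or $v_0^*$ (downward). Write $w_{j_1}\cdots w_{j_k}$ for the pure tensor with occupied positions $j_1<\dots<j_k$. This identifies the tensor product, as a module, with the exterior algebra on $w_1,\dots,w_n$. We omit wedge signs.

\subsection{Maps for crossings, cups and caps}\label{MapsSect}

The map for an elementary tangle is a local map $\phi$ tensored with identities. In our notation it is
\begin{equation}\label{LocalEq}
\alpha\,\beta\,\gamma\longmapsto\alpha\,\phi(\beta)\,\gamma,
\end{equation}
where $\beta$ involves only the strands at the crossing or critical point, $\alpha$ only strands to their left, and $\gamma$ only strands to their right. There are no signs, since $\phi$ is an even map of the original supermodules.

Consider a crossing at positions $i,i+1$ which is positive as a braid generator. Let $s,u$ be the colors at these two input positions, and put $\theta=(s^4-1)/(su)$. Viro's local map is
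\[
1\mapsto\wS,\qquad w_i\mapsto\wW w_{i+1},\qquad w_{i+1}\mapsto\wE w_i+\wD w_{i+1},\qquad w_iw_{i+1}\mapsto\wN w_iw_{i+1},
\]
where the coefficients depend on the input orientations as follows:
\begin{equation}\label{Table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc|c}
 & \wS & \wW & \wE & \wN & \wD\\ \hline
\up\up & su & s/u & u/s & -1/(su) & \theta\\
\dn\up & u/s & 1/(su) & -su & s/u & -\theta\\
\up\dn & s/u & -su & 1/(su) & u/s & \theta\\
\dn\dn & -1/(su) & u/s & s/u & su & \theta
\end{array}
\end{equation}
A negative crossing acts by the inverse of the positive crossing that cancels it.

A cup creates two adjacent points and a cap removes them. Let $t$ be their color and $w,w'$ their generators, in order. A cap kills $1$ and $ww'$, and the remaining values are
\begin{equation}\label{CupCapTable}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|ll}
 & \text{cup} & \text{cap} & \\ \hline
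\up\dn & 1\mapsto w+w' & w\mapsto-t^2, & w'\mapsto t^2\\
\dn\up & 1\mapsto t^{-2}(w-w') & w\mapsto1, & w'\mapsto1.
\end{array}
\end{equation}

These are Viro's Boltzmann weights, in the conventions of \cite[Sections 3.4--3.5]{Man} (which follow Table 1 of \cite{Viro} where it differs from Table 3). The composite of these maps along a diagram depends only on the isotopy class of the colored tangle \cite[Sections 2.8--2.9]{Viro}.

The maps defining $\RT$ \cite[Section 4]{Sar}, in the conventions of \cite[Sections 2.2--2.3]{Man}, are given by the same formulas with every color equal to $q^{1/2}$. Thus $su=t^2=q$, $s/u=1$ and $\theta=q-q^{-1}$.

\subsection{Removing the orientations}

For the $j$-th point of a row, with color $t_j$, put
\[
(\lambda_j,z_j)=\begin{cases}(t_j^2,\;t_j^{-2})&\text{if it points up,}\\ (1,\;-t_j^2)&\text{if it points down,}\end{cases}
\qquad\qquad e_j=\lambda_jw_j.
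\]

\begin{lemma}\label{NormalForm}
\leavevmode
\begin{enumerate}
\item For a positive crossing, let $a=z_i$ and $b=z_{i+1}$ at the input. Then
\begin{equation}\label{RatioEq}
\wW=b\,\wS,\qquad\wE=a\,\wS,\qquad\wN=-ab\,\wS.
\end{equation}
Viro's map is $\wS\rho$, where $\rho$ is the algebra homomorphism with
\[
\rho(e_i)=be_{i+1},\qquad\rho(e_{i+1})=ae_i+(1-a^2)e_{i+1},\qquad\rho(e_j)=e_j\quad(j\neq i,i+1).
\]
\item For a cup or cap of color $t$, let $f,g$ be the vectors $e_j$ of its two ends, in order, and let $a,b$ be their parameters $z_j$. Then $ab=-1$, and the local maps are
\[
t^2\cdot\mathrm{cup}\colon\ 1\mapsto f-bg,\qquad\qquad
t^{-2}\cdot\mathrm{cap}\colon\ 1\mapsto0,\quad f\mapsto b,\quad g\mapsto1,\quad fg\mapsto0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each row of (\ref{Table}) satisfies (\ref{RatioEq}). The factors $\lambda_j$ travel with their strands, so passing from the $w_j$ to the $e_j$ changes only $\wD$, which becomes $\wD\lambda_{i+1}/\lambda_i$. In the four rows this is $u^2\theta/s^2$, $-u^2\theta$, $\theta/s^2$ and $\theta$, and each equals $(1-a^2)\wS$. Hence the local map agrees with $\wS\rho$ on $1$, $e_i$ and $e_{i+1}$. It also agrees on $e_ie_{i+1}$, since $\rho(e_ie_{i+1})=-ab\,e_ie_{i+1}$. Now use (\ref{LocalEq}).

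(2) Substitute in (\ref{CupCapTable}): the tuple $(f,g,a,b)$ is $(t^2w,w',t^{-2},-t^2)$ in the first row and $(w,t^2w',-t^2,t^{-2})$ in the second.
\end{proof}

\subsection{Modified bases}

The $n$ points cut their line into \emph{regions} $0,\dots,n$, with region $j$ between points $j$ and $j+1$.

\begin{definition}\label{BasisDef}
For $0\le j\le n$ put
\[
l_j=e_j-z_{j+1}e_{j+1},
\]
where a term is zero if its point does not exist. For a set of regions $\x=\{j_1<\dots<j_k\}$ put $l_\x=l_{j_1}\cdots l_{j_k}$. The \emph{right modified basis} of $\A^1(Y)$ consists of the $l_\x$ with $0\notin\x$, and the \emph{left modified basis} of those with $n\notin\x$. The modified bases of $V^{\otimes\Sc}$ consist of the corresponding vectors
\[
l^q_\x=q^{-|\x|}\,l_\x\big|_{t_1=\dots=t_n=q^{1/2}}.
\]
\end{definition}

These are bases, because $l_1,\dots,l_n$ and $l_0,\dots,l_{n-1}$ are each triangular in $e_1,\dots,e_n$ with units on the diagonal. In terms of the $w_j$, the first term of $l_j$ is $t_j^2w_j$ or $w_j$ and the second is $-w_{j+1}$ or $t_{j+1}^2w_{j+1}$, according as the point in question is oriented up or down. So they are exactly the bases of \cite[Sections 2.4 and 3.6]{Man}.

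\section{Ozsv\'ath--Szab\'o's algebras and bimodules}\label{OSzSect}

\subsection{Algebras}\label{AlgSect}

The algebra $\B(n,\Sc)$ of \cite[Section 3]{OSz} has an idempotent $\Ib_\x$ for each set of regions $\x$. It has a Maslov grading by $\Z$ and an Alexander multi-grading by $M_Y$. The multi-grading is positive: in Ozsv\'ath--Szab\'o's coordinates all degrees lie in $(\frac12\Z_{\ge0})^n$, and the part of degree zero is spanned by the $\Ib_\x$.

Fix one of the letters $r$ and $l$. Call $\x$ \emph{admissible} if it omits the leftmost region (for $r$) or the rightmost region (for $l$). The truncation $\Cc$ is the sum of the spaces $\Ib_\x\B(n,\Sc)\Ib_\y$ with $\x$ and $\y$ admissible. Let $\Ib$ be the span of its idempotents $\Ib_\x$. Projection to multi-degree zero is a dg algebra map $\Cc\to\Ib$.

\subsection{DA bimodules}\label{BimodSect}

A generator of $X_\Gamma$ has an input idempotent $\y$ at the top of $\Gamma$, an output idempotent $\x$ at the bottom, and a degree $(d,m)\in\Z\times M_\Gamma$. We write it as $\y\to\x$ and call $(-1)^dm$ its \emph{weight}. The generators for the elementary diagrams are as follows \cite[Sections 4.3, 5, 8 and 9]{OSz}; see also \cite[Section 4]{Man}.

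\subsubsection{Crossings}
Take a positive crossing at positions $i,i+1$, and read (\ref{Table}) using the colors and orientations at the top. If $i\in\y$, there is one generator $\y\to\y$, of weight $\wN$. If $i\notin\y$, the generators and their weights are
\[
\begin{array}{lll}
\y\to\y, & \wS, & \\
\y\to(\y\setminus\{i-1\})\cup\{i\}, & \wW, & \text{if }i-1\in\y,\\
\y\to(\y\setminus\{i+1\})\cup\{i\}, & \wE, & \text{if }i+1\in\y.
\end{array}
\]
Switching the crossing keeps the generators and negates their degrees, so it inverts all four weights.

\begin{warning}
In \cite[Section 4.2]{Man} the strands are numbered along the bottom of $\Gamma$. In the notation used there, $s=\sigma_{i+1}^{1/4}$ and $u=\sigma_i^{1/4}$.
\end{warning}

\subsubsection{Maxima and minima}
At a critical point, one region on one side faces three regions on the other. Call the single region $O$ and the three regions $A,B,C$, from left to right. The other regions correspond bijectively, and on them the input and output of a generator agree. All weights are $1$. For a maximum the generators are
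\begin{equation}\label{MaxGens}
\varnothing\to B,\qquad O\to AB,\qquad O\to BC.
\end{equation}
For a minimum joining the two leftmost points they are
\begin{equation}\label{MinGens}
A\to\varnothing,\qquad C\to\varnothing,\qquad AC\to O.
\end{equation}

\subsubsection{General diagrams}
The bimodule of a stack of these pieces is the box tensor product of their bimodules, which exists by \cite[Proposition 3.19]{OSz}. Its generators are the composable sequences of generators, and weights multiply in $\Z[M_\Gamma]$. The bimodule for any other minimum is by definition that of an isotopic diagram, made of positive crossings and one leftmost minimum \cite[Section 9.3]{OSz}.

\begin{definition}
Let $K_{\x\y}(\Gamma)\in\Z[M_\Gamma]$ be the sum of the weights of the generators $\y\to\x$. We call $K(\Gamma)$ the \emph{state matrix}.
\end{definition}

State matrices multiply under stacking. In each list above, an admissible input has only admissible outputs. The bimodule over the truncated algebras, still written $X_\Gamma$, is spanned by the generators with admissible input. Its state matrix therefore consists of the admissible columns of $K(\Gamma)$, and these columns vanish outside the admissible rows.

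The single Alexander grading takes values in $\frac12\Z$ and is obtained by pairing with the fundamental class. We write the group ring of $\frac12\Z$ as $\Z[q^{\pm1}]$, where $q$ has degree $\frac12$ (it is called $t^{1/2}$ in \cite{Man}). Passing to the single grading then sets every color equal to $q^{1/2}$.

\section{Decategorification}\label{DecatSect}

\subsection{Grothendieck groups}

Let $M$ be one of the grading groups $\frac12\Z$, $M_Y$ or $M_\Gamma$. All modules are graded by $\Z\times M$, and $M$ acts on Grothendieck groups by shifts. We identify a Type D structure with its associated dg module. Put $Q_\x=\Cc\Ib_\x$, and let $S_\x$ be its one-dimensional quotient $\Ib\otimes_\Cc Q_\x$.

\begin{definition}
Let $\D^b(\Cc)$ be the homotopy category of Type D structures that are homotopy equivalent to finitely generated bounded ones. Here \emph{bounded} means that some iterate $\delta^k$ of the structure map vanishes. Let $\SSp(\Cc)$ be the homotopy category of dg modules that are homotopy equivalent to finite sums of shifts of the $S_\x$.
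\end{definition}

For a complex $N$ of $\Ib$--modules with finite-dimensional homology, define
\[
\chi_\x(N)=\sum_{d,m}(-1)^d\dim\big(\Ib_\x H_{d,m}(N)\big)\,m\in\Z[M].
\]
This is homotopy invariant and additive on mapping cones. For a Type D structure $P$, put $\overline P=\Ib\otimes_\Cc P$. This operation preserves homotopies and cones. The generators of $P$ form a basis of $\overline P$, so if there are finitely many, $\chi_\x(\overline P)$ is the sum of the weights of those with idempotent $\x$.

\begin{theorem}[cf. Theorem \ref{IntroK0}]\label{K0Thm}
As $\x$ runs over the $2^n$ admissible sets, the $[Q_\x]$ form a $\Z[M]$--basis of $K_0(\D^b(\Cc))$, and the $[S_\x]$ form a $\Z[M]$--basis of $K_0(\SSp(\Cc))$.
\end{theorem}

\begin{proof}
Both families are independent, since $\chi_\x(\overline{Q_\y})=\chi_\x(S_\y)$ is $1$ for $\x=\y$ and $0$ otherwise. The $[S_\x]$ span by definition. A finitely generated bounded Type D structure has the finite filtration by the kernels of the $\delta^k$, and $\delta^1$ vanishes on the subquotients. It is thus an iterated cone of shifts of the $Q_\x$, so the $[Q_\x]$ span.
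\end{proof}

In particular, changing the grading group from $M_Y$ to $M_\Gamma$ just extends scalars on $K_0$.

\subsection{Maps from DA bimodules}

For a crossing, $X_\Gamma\boxtimes-$ preserves $\D^b$. As it preserves cones, it suffices to see that $X_\Gamma\boxtimes Q_\y$ is bounded. Here $M_\Gamma\cong M_Y$, so by positivity each term of $\delta^1$ either lowers the sum of the Alexander coordinates of a generator, or keeps that sum and lowers the Maslov degree of \cite{OSz}. There are finitely many generators, so boundedness follows. We obtain a map $[X_\Gamma\boxtimes-]$ on $K_0(\D^b)$.

\begin{definition}[{\cite[Section 5.4]{Man}}]
For any diagram $\Gamma$, the map $[X_\Gamma]$ on $K_0(\SSp)$ is
\[
[S_\y]\longmapsto\sum_{\x}\ \sum_{(d,m)\in\Z\times M_\Gamma}(-1)^d\dim\Hom\big(X_\Gamma\boxtimes Q_\y,\,S_\x\langle d,m\rangle\big)\,m\,[S_\x].
\]
Here $\Hom$ is taken in the homotopy category, and $\langle d,m\rangle$ places $S_\x$ in degree $(d,m)$. The singly graded map is obtained by setting every color equal to $q^{1/2}$.
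\end{definition}

\begin{lemma}\label{CountLemma}
In the bases of Theorem \ref{K0Thm}, the matrix of $[X_\Gamma]$ is the admissible part of $K(\Gamma)$. For a crossing the same holds for $[X_\Gamma\boxtimes-]$. With the single grading, both statements hold with all colors set to $q^{1/2}$.
\end{lemma}

\begin{proof}
The generators of $P=X_\Gamma\boxtimes Q_\y$ are those of $X_\Gamma$ with input $\y$, so $\chi_\x(\overline P)=K_{\x\y}(\Gamma)$. For a crossing, $\chi_\x(\overline P)$ is the coefficient of $[Q_\x]$ in $[P]$, in either grading. For any $\Gamma$, maps and homotopies from $P$ to a shift of $S_\x$ factor through $\overline P$. Hence $\Hom(P,S_\x\langle d,m\rangle)$ is dual to $\Ib_\x H_{d,m}(\overline P)$, and the coefficient of $[S_\x]$ in $[X_\Gamma][S_\y]$ is again $\chi_\x(\overline P)$.
\end{proof}

\subsection{Compact derived categories}

This subsection explains why maxima need separate treatment; nothing later depends on it. The module $\Omega=\Omega^1_r$ is supported on the direct factor $\Cc'$ of $\Cc_r(2,\{1\})$ with idempotents $\Ib_1=\Ib_{\{1\}}$ and $\Ib_2=\Ib_{\{2\}}$. We recall their definitions from \cite[Section 5.2]{Man}. Let $\Pi$ be the path algebra on arrows $R\in\Ib_1\Pi\Ib_2$, $L\in\Ib_2\Pi\Ib_1$ and $U\in\Ib_1\Pi\Ib_1$, modulo $UR=LU=0$. Then
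\[
\Cc'=\Pi\otimes\F[c]/(c^2),\quad\partial c=U,\quad\partial\Pi=0;\qquad\qquad\Omega=\Cc'\Ib_1x,\quad\partial x=cRLx.
\]
(Our $c$ is the sum of the generators $C_1$ and $\widetilde C_1$ used there.) The Alexander grading is by $M_\Gamma\cong\frac14\Z$, with $R$ and $L$ in degree $\frac12$ and with $c$ and $U$ in degree $-1$.

\begin{theorem}[cf. Theorem \ref{IntroCompact}]\label{CompactThm}
$\Omega$ is not compact in $\D(\Cc')$, and hence not in $\D(\Cc_r(2,\{1\}))$.
\end{theorem}

\begin{proof}
Let $\Lambda=\F[c]/(c^2)$ with zero differential. Since $\Ib_2U=0$, the complex $\Ib_2N$ is a dg $\Lambda$--module for every dg $\Cc'$--module $N$. Put $T(N)=H(\F\otimes^{\mathbf L}_\Lambda\Ib_2N)$. The objects $N$ for which $T(N)$ is bounded below in Alexander degree are closed under shifts, cones and summands. They include $\Cc'$, because $\Ib_2\Cc'$ has zero differential and is free over $\Lambda$ on the words $\Ib_2,L,LR,LRL,\dots$. Every compact object is obtained from $\Cc'$ by these operations \cite[Corollary 3.7]{Kel}, so every compact object satisfies the bound.

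Now $\Ib_2\Omega$ has basis $y_k=(LR)^kLx$ and $cy_k$ for $k\ge0$, with $\partial y_k=cy_{k+1}$. The inclusion of the one-dimensional submodule spanned by $cy_0$ is a quasi-isomorphism. So $T(\Omega)$ is a shift of $\Tor^\Lambda(\F,\F)$. By the resolution $\cdots\xrightarrow{c}\Lambda\xrightarrow{c}\Lambda$, the latter is nonzero in each Alexander degree $0,-1,-2,\dots$.
\end{proof}

\section{Computing the decategorified bimodules}\label{ComputeSect}

Let $\nu(\Gamma)$ be the product of a factor $t^2$ for each maximum of $\Gamma$ and a factor $t^{-2}$ for each minimum, where $t$ is the color at the critical point. A component contributes $t^2$ if both its ends are at the bottom, $t^{-2}$ if both are at the top, and $1$ otherwise. Hence
\[
\Phi(\Gamma):=\nu(\Gamma)\,\A^1(\Gt)
\]
is an isotopy invariant, and it is multiplicative under stacking. It maps the module at the top of $\Gamma$ to the module at the bottom. In passing from $\Gamma$ to $\Gt$, a positive crossing stays positive, a maximum becomes a cup, and a minimum becomes a cap. So for these three pieces $\Phi$ is given by the formulas of Lemma \ref{NormalForm}.

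Write $l_j$ for the region vectors at the input and $l'_j$ for those at the output. We will show that
\begin{equation}\label{KeyEq}
\Phi(\Gamma)(l_\y)=\sum_\x K_{\x\y}(\Gamma)\,l'_\x\qquad\text{for every set of regions }\y,\text{ admissible or not.}
\end{equation}

\subsection{Crossings}

\begin{proposition}\label{CrossingProp}
Equation (\ref{KeyEq}) holds for a crossing.
\end{proposition}

\begin{proof}
Suppose the crossing is positive, so that $\Phi=\wS\rho$. The parameters at positions $i,i+1$ are $a,b$ at the input and $b,a$ at the output. Thus $l'_{i-1}=e_{i-1}-be_i$ and $l'_i=e_i-ae_{i+1}$, and we have $\rho(e_{i+1})=e_{i+1}+al'_i$. It follows that
\begin{equation}\label{ThreeEq}
\begin{aligned}
\rho(l_{i-1})&=e_{i-1}-ab\,e_{i+1}&&=l'_{i-1}+b\,l'_i,\\
\rho(l_i)&=be_{i+1}-b(e_{i+1}+al'_i)&&=-ab\,l'_i,\\
\rho(l_{i+1})&=e_{i+1}+al'_i-z_{i+2}e_{i+2}&&=l'_{i+1}+a\,l'_i,
\end{aligned}
\end{equation}
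and $\rho(l_j)=l'_j$ for all other $j$.

Expand the ordered product $\Phi(l_\y)=\wS\prod_{j\in\y}\rho(l_j)$, in which $l'_i$ can be used at most once. If $i\in\y$, the only surviving term is $-ab\,\wS\,l'_\y$. If $i\notin\y$, we get $\wS\,l'_\y$, a term with coefficient $b\,\wS$ in which $l'_i$ replaces $l'_{i-1}$ (if $i-1\in\y$), and a term with coefficient $a\,\wS$ in which $l'_i$ replaces $l'_{i+1}$ (if $i+1\in\y$). The factors remain in increasing order, so no signs appear. By (\ref{RatioEq}), these terms are the generators of Section \ref{BimodSect} with their weights.

A negative crossing with input parameters $a,b$ is inverse to the positive crossing with input parameters $b,a$. Exchanging the two strands does not change $\wS$ in (\ref{Table}). Exchanging $a$ and $b$ in (\ref{ThreeEq}) and inverting gives
\[
l_{i-1}\mapsto l'_{i-1}+b^{-1}l'_i,\qquad l_i\mapsto-(ab)^{-1}l'_i,\qquad l_{i+1}\mapsto l'_{i+1}+a^{-1}l'_i.
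\]
So the same expansion applies with $\wS,a,b$ inverted, and this inverts all four weights.
\end{proof}

\subsection{Maxima and minima}

\begin{proposition}\label{CritProp}
Equation (\ref{KeyEq}) holds for a maximum and for a leftmost minimum.
\end{proposition}

\begin{proof}
Let $O,A,B,C$ also denote the vectors $l_j$ of these regions. The vector of any other region involves only strands on one side of the critical point. By (\ref{LocalEq}) such vectors factor out of (\ref{KeyEq}), on the left or on the right, so we may ignore them.

Write $O=p+r$, where $p$ is the term of the strand to its left and $r$ that of the strand to its right; either may be zero. In the notation of Lemma \ref{NormalForm}(2), and using $ab=-1$,
\[
A=p-af,\qquad B=f-bg,\qquad C=g+r,\qquad AB=pB-fg,\qquad BC=fg+Br.
\]
For a maximum, $\Phi(1)=B$ and $\Phi(O)=pB+Br=AB+BC$. This is (\ref{MaxGens}).

For a leftmost minimum, $p=0$ and $O=r$. The local map kills $1$, $B$ and $fg$, so $\Phi$ kills $1$, $B$, $AB$, $BC$ and $ABC=-fgr$. The remaining three values are
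\[
\Phi(A)=-ab=1,\qquad\Phi(C)=1,\qquad\Phi(AC)=\Phi(-afg-afr)=r=O.
\]
This is (\ref{MinGens}).
\end{proof}

\begin{corollary}\label{KeyCor}
Equation (\ref{KeyEq}) holds for every diagram $\Gamma$.
\end{corollary}

\begin{proof}
Replace each minimum that is not leftmost by the isotopic diagram that defines its bimodule. This changes neither $K$ nor $\Phi$. Both are multiplicative under stacking, so Propositions \ref{CrossingProp} and \ref{CritProp} give the result.
\end{proof}

\subsection{Comparison with representation theory}

In both theorems we use the right modified basis for $\Cc_r$ and the left modified basis for $\Cc_l$.

\begin{theorem}[cf. Theorem \ref{IntroMulti}]\label{MultiThm}
With gradings by $M_Y$, identify $K_0(\D^b(\Cc))$ and $K_0(\SSp(\Cc))$ with $\A^1(Y)$ by $[Q_\x]\leftrightarrow l_\x$ and $[S_\x]\leftrightarrow l_\x$. Then, over $\Z[M_\Gamma]$,
\[
[X_\Gamma]=\nu(\Gamma)\,\A^1(\Gt)
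\]
for every diagram $\Gamma$. The factor $\nu(\Gamma)$ is $1$ for a crossing, $t^2$ for a maximum and $t^{-2}$ for a minimum. For a crossing of either sign we also have $[X_\Gamma\boxtimes-]=\A^1(\Gt)$.
\end{theorem}

\begin{proof}
Take $\y$ admissible in (\ref{KeyEq}). Only admissible $\x$ occur on the right, so the matrix of $\Phi(\Gamma)$ in the modified bases is the admissible part of $K(\Gamma)$. Apply Lemma \ref{CountLemma}.
\end{proof}

\begin{theorem}[cf. Theorem \ref{IntroSingle}]\label{SingleThm}
With the single grading, identify $K_0(\D^b(\Cc))\otimes_{\Z[q^{\pm1}]}\C(q)$ and $K_0(\SSp(\Cc))\otimes_{\Z[q^{\pm1}]}\C(q)$ with $V^{\otimes\Sc}$ by $[Q_\x]\leftrightarrow l^q_\x$ and $[S_\x]\leftrightarrow l^q_\x$. Then
\[
[X_\Gamma]=\RT(\Gt)
\]
for every diagram $\Gamma$. For a crossing of either sign we also have $[X_\Gamma\boxtimes-]=\RT(\Gt)$.
\end{theorem}

\begin{proof}
Let $k$ be the number of maxima of $\Gamma$ minus the number of minima, and set every color equal to $q^{1/2}$ in (\ref{KeyEq}). Then $\Phi(\Gamma)$ becomes $q^k\RT(\Gt)$. Every generator $\y\to\x$ has $|\x|=|\y|+k$, so dividing by $q^{|\y|+k}$ gives
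\[
\RT(\Gt)(l^q_\y)=\sum_\x K_{\x\y}(\Gamma)\,l'^{\,q}_\x.
\]
Take $\y$ admissible and apply Lemma \ref{CountLemma}.
\end{proof}

\begin{corollary}
In either grading, $[X_\Gamma]$ depends only on the isotopy class of $\Gamma$.
\end{corollary}

\begin{proof}
Both $\nu(\Gamma)\A^1(\Gt)$ and $\RT(\Gt)$ are isotopy invariants.
\end{proof}

\end{document}
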